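# Ordered multi-point Green's functions for SLE and a question of Lawler and Rezaei

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<\kappa<8$ we determine, up to constants, the ordered $n$-point Green's function of chordal $\mathrm{SLE}_\kappa$, the normalized probability that the curve visits $n$ points in a prescribed order. We also show that it is at most $C^n\prod|z_k-z_{k-1}|^{d-2}$, with $C$ depending only on $\kappa$. This extends Beffara's estimate and answers a question of Lawler and Rezaei. The main ingredient is a bound, with the exact arm exponents, on crossings of many annuli at once.

## 1. Introduction

The Schramm–Loewner evolution is the family of random curves proposed by Schramm [Sc] to describe interfaces in critical planar models. Let $\gamma$ be chordal $\mathrm{SLE}_\kappa$ from $0$ to $\infty$ in the upper half-plane $\mathbb H$, with $0<\kappa<8$. Its dimension is $d=1+\kappa/8$ [Be]. Much of what is known about its fine structure comes from estimating the probability that it passes close to several points.

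Let $z_1,\dots,z_n\in\mathbb H$ be distinct, and let $\tau_k$ be the first time that $\gamma$ is within distance $r_k$ of $z_k$. The *ordered Green's function* is
$$\hat G(z_1,\dots,z_n)=\lim_{r_1,\dots,r_n\to0}\ \prod_k r_k^{d-2}\ \mathbb P\{\tau_1<\dots<\tau_n<\infty\}.$$
Lawler and Werness [LW] proved that the two-point limit exists when distance is measured by conformal radius. They also reproved Beffara's estimate, which bounds it by $C|z_1-z_2|^{d-2}$ away from the boundary. Existence for Euclidean distance is due to Lawler and Rezaei [LR1] for $n\le2$ and to Rezaei and Zhan [RZ2] for all $n$. Our bounds hold for the upper and lower limits, so they do not rely on existence.

The sum of $\hat G$ over all $n!$ orders is known up to constants that depend on $n$ in an unspecified way [LR2, RZ1, RZ2]. Much less is known about a single order. Lawler and Rezaei [LR2, Section 3] asked whether
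$$\hat G(z_1,\dots,z_n)\le C^n\prod_{k=1}^n|z_k-z_{k-1}|^{d-2},\qquad z_0=0,\tag{1.1}$$
with $C$ independent of $n$. A bound of this kind was suggested in [RZ1] as a route to exponential moments of the natural length. Zhan [Zh] recently obtained those moments by another route, using an estimate from [OAI]. That result is integrated over the positions of the points and does not see their order. As far as we know, (1.1) has remained open.

We prove (1.1) for every $\kappa<8$. It is a special case of Theorem 1, an inequality of van den Berg–Kesten type: the probability that disjoint pieces of $\gamma$ cross $n$ arbitrary, possibly overlapping, annuli inwards is at most $\prod_kC(r_k/R_k)^{2-d}$.

The reverse of (1.1) is false, and Theorem 2 gives the true size of $\hat G$ for every configuration, including points near the boundary. Each tight cluster of points contributes an arm exponent, determined by the number of times a simple curve through $z_1,\dots,z_n$ enters and leaves it. For example, suppose three points lie in a compact subset of $\mathbb H$, with $|z_1-z_3|=\delta$ and $z_2$ at distance of order one from both. Then
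$$\hat G(z_1,z_2,z_3)\asymp\delta^{\,6/\kappa+\kappa/8-1}.$$
If $|w|\le|z|/2$ and both arguments are bounded away from $0$ and $\pi$, then
$$\hat G(z,w)\asymp|z|^{d-2}|w|^{d-2}\,(|w|/|z|)^{12/\kappa-1}.$$
The constants in Theorem 2 depend on $n$, and the lower one is not explicit. We do not obtain a closed formula for $\hat G$.

Both upper bounds come from estimates on crossings of one annulus, proved in a form that can be multiplied over disjoint annuli. The arm exponents themselves are well known, and the idea of computing them one crossing at a time comes from [WZ, Wu]. For unrestricted crossing events, up-to-constants bounds were known for two crossings, and for four crossings when $8/3<\kappa\le4$ [GNQ]. The last paper also reports a gap in the earlier interior upper bounds, which we do not use. Our decomposition into annuli is in the spirit of [RZ1], and Section 4.1 builds on the distinction between forced and unforced crossings in [KS].

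Section 2 collects the tools. Section 3 states the theorems and derives the upper bounds from the crossing estimates, which are proved in Section 4. Section 5 proves the lower bound. Throughout, $\kappa\in(0,8)$ is fixed and constants may depend on it.

## 2. Preliminaries

### 2.1. Notation

Put $a=2/\kappa$ and $\beta=4a-1>2-d$. For $y\ge0$ let
$$P_y(r)=y^{\beta+d-2}r^{2-d}\quad(r\le y),\qquad P_y(r)=r^\beta\quad(r\ge y).$$

We write $B(x,r)$ and $A(x,r,R)$ for open discs and annuli. A *crossing* of an annulus $A$ is a subarc joining its boundary circles. Let $N(A,\eta)$ be the largest number of non-overlapping crossings by a curve $\eta$, and let $N(A)=N(A,\gamma)$.

We call $A(x,r,R)$ an *interior annulus* if $\operatorname{Im}x>R$, a *boundary annulus* if $x$ is real and $|x|>R$, and an *origin annulus* if $x=0$. The number $N(A)$ is even in the first two cases and odd in the third, and we only consider crossing numbers $m$ of that parity. Define
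$$h_m=\frac{m((m+2)a-1)}2,\qquad \lambda_m=\begin{cases}h_m,&m\text{ even},\\ h_m-h_1,&m\text{ odd},\end{cases}\qquad \xi_m=\frac{m^2a^2-(2a-1)^2}{4a}.$$
The *arm exponent* $\chi_A(m)$ is $\xi_m$ for interior annuli and $\lambda_m$ for the other two types. It is strictly increasing in $m$. Moreover $\xi_2=2-d$, and
$$\xi_{2j}\ge j(2-d),\qquad\lambda_{2j}\ge j\beta,\qquad\lambda_{2j+1}\ge j\beta.\tag{2.1}$$

Let $\mathcal E(S_1,S_2)=e^{-\pi L}$, where $L$ is the extremal distance between $S_1$ and $S_2$ in the domain under consideration. For disjoint connected compact subsets of $\overline{\mathbb H}$ that meet $\mathbb R$,
$$\frac1{144}\prod_{j=1}^2\Big(1\wedge\frac{\operatorname{diam}S_j}{\operatorname{dist}(S_1,S_2)}\Big)\le\mathcal E(S_1,S_2)\le\frac{\operatorname{diam}S_1}{\operatorname{dist}(S_1,S_2)}.\tag{2.2}$$
The left side is from [RZ2, Section 2.3], and the right side is comparison with a half-annulus.

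We use the distortion theorem in the following form, often after Schwarz reflection. If $g$ is univalent on a simply connected domain and $F$ has bounded hyperbolic diameter there, then
$$|g(z)-g(z')|\asymp|g'(x)|\,|z-z'|,\qquad x,z,z'\in F.\tag{2.3}$$

### 2.2. Schramm–Loewner evolution

Let $\partial_tg_t=a/(g_t-U_t)$, with $U$ a standard Brownian motion. Let $H_t$ be the domain of $g_t$ and put $Z_t=g_t-U_t$. Then $\Upsilon_t(z)=\operatorname{Im}Z_t(z)/|g_t'(z)|$ is within a factor $2$ of $\operatorname{dist}(z,\partial H_t)$. We call $\gamma(t)$ the *tip* and the terminal point of the curve the *target*. Statements about the future of the curve in $H_t$ are meant in the sense of prime ends.

We use four known facts.

- **(S1)** Almost surely $\gamma(t)\to\infty$ [RS], and $\gamma$ is Hölder continuous on bounded intervals, with an exponent depending only on $\kappa$ [VL].
- **(S2)** For real $x$, $\mathbb P\{\gamma\cap B(x,r)\neq\emptyset\}\le C(r/|x|)^\beta$ [AK].
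- **(S3)** The support of the law of $\gamma[0,t]$, in the uniform norm, is the closure of the set of simple curves from $0$ into $\mathbb H$ parametrized by capacity [TY].
- **(S4)** Until a real point $x$ is swallowed, SLE with target $x$ has density $g_t'(x)^{h_1}(Z_t(x)/x)^{-2h_1}$ with respect to SLE with target $\infty$ [SW].

### 2.3. Weighted measures

For $b_0,b_1>0$, consider the Jacobi diffusion
$$d\Theta=[b_0(1-\Theta)-b_1\Theta]\,ds+\sqrt{\Theta(1-\Theta)}\,dW$$
on $[0,1]$. It does not reach $0$ if $b_0>1/2$, or $1$ if $b_1>1/2$. For $s\ge s_0>0$, uniformly in the starting point, its density is at most
$$C\,\theta^{2b_0-1}(1-\theta)^{2b_1-1};\tag{2.4}$$
see [NS]. The next two lemmas use martingales from [SW].

Let $x_-<0<x_+$. Let $p,q\ge0$ be integers with $q$ even, and put $m=p+q+1$. Run SLE with target $\infty$ if $p$ is even and target $x_+$ if $p$ is odd. Put $Z_t^\pm=|Z_t(x_\pm)|$, replacing a swallowed point by the extreme real point of the hull on its side. Let
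$$D_t=Z^+_t+Z^-_t,\qquad\Theta_t=Z^+_t/D_t,\qquad\tau=\inf\{t:D_t=N\}.$$
The hull at time $\tau$ has radius at most $CN$. Let $Y=g_\tau'(x_+)^{\lambda_p}g_\tau'(x_-)^{\lambda_q}$. A factor with index zero is omitted, and $Y=0$ if a point with nonzero index has been swallowed.

**Lemma 2.1.** *Let $\mathbb P^*$ be the law of $\mathrm{SLE}_\kappa(2q,2p)$ with force points $x_-,x_+$. Put $\omega(\theta)=\theta^{pa+2h_1\mathbf 1\{p\text{ odd}\}}(1-\theta)^{qa}\le1$. For $E\in\mathcal F_\tau$,*
$$\mathbb E[Y;E]=(D_0/N)^{\lambda_m-\lambda_p-\lambda_q}\ \mathbb E^*[\omega(\Theta_0)/\omega(\Theta_\tau);E].$$
*If $N\ge2D_0$, then $\mathbb E[Y]\le C_m(D_0/N)^{\lambda_m-\lambda_p-\lambda_q}$.*

*Proof.* By Itô's formula,
$$g_t'(x_+)^{h_p}g_t'(x_-)^{h_q}(Z_t^+)^{pa}(Z_t^-)^{qa}D_t^{pqa}$$
is a local martingale for SLE with target $\infty$. Weighting by it gives $\mathbb P^*$.

In the time $ds=dt/(Z^+Z^-)$ we have $D=D_0e^{as}$. Under $\mathbb P^*$, $\Theta$ is then a Jacobi diffusion with $b_0=(p+1)a$ and $b_1=(q+1)a$, so points with nonzero index are never swallowed. The identity follows from Girsanov's theorem, (S4), and $h_m=h_p+h_q+h_1+a(pq+p+q)$. The bound follows because $1/\omega$ is integrable against (2.4). ∎

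**Lemma 2.2.** *Let $z\in\mathbb H$ and let $m\ge2$ be even. Put $Y_t=\operatorname{Im}Z_t(z)$ and $\theta_t=\arg Z_t(z)$, and let $\tau$ be the first time that $\Upsilon_t(z)=u\Upsilon_0(z)$. Let $\mathbb P^*$ be the law of radial $\mathrm{SLE}_\kappa(2m-2)$ towards $z$ with force point $\infty$. For $E\in\mathcal F_\tau$,*
$$\mathbb E[(Y_\tau/Y_0)^{\lambda_{m-1}};\tau<\infty,E]=u^{\xi_m}\,\mathbb E^*[(\sin\theta_0/\sin\theta_\tau)^{(m+2)a-1};E].$$
*For $u\le1/2$ this is at most $C_mu^{\xi_m}$.*

*Proof.* In the time in which $\Upsilon=\Upsilon_0e^{-2as}$,
$$d\theta=(1-2a)\cot\theta\,ds+dW,\qquad d\log Y=-a\,ds/\sin^2\theta.$$
Hence $\Upsilon^{-\xi_m}Y^{\lambda_{m-1}}(\sin\theta)^{(m+2)a-1}$ is a local martingale. Weighting by it changes the drift to $ma\cot\theta$. Then $\Theta=\sin^2(\theta/2)$ is a Jacobi diffusion with $b_0=b_1=ma/2+1/4$, and we conclude as before. ∎

**Lemma 2.3.** *Let $\mathbb P^*$ be either of these measures. Let $O\subset\overline{\mathbb H}$ be a connected, relatively open set containing $0$ and a neighbourhood of the terminal point. Suppose the boundary force points are outside $\overline O$ and each component of the complement of $O$ contains one of them. Then $\mathbb P^*\{\gamma\subset O\}>0$, uniformly under small perturbations of the marked points.*

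*Proof.* Under $\mathbb P^*$ the curve is continuous and converges to its terminal point [MS1, Theorem 1.3], [MS4, Theorem 1.12]. By local absolute continuity with respect to SLE, it avoids the boundary force points. So there is $\varepsilon>0$ such that, starting from $\Theta=1/2$ in normalized coordinates, it avoids their $\varepsilon$-neighbourhoods with probability at least $1/2$.

Choose a simple arc in $O$ that ends with a long straight approach to the terminal point. After mapping it out, $\Theta$ is close to $1/2$ and the complement of $O$ lies within $\varepsilon/10$ of the force points. By (S3) and absolute continuity, $\gamma$ follows this arc closely with probability bounded below. With probability bounded below, $\Theta$ then reaches $1/2$ before the hull grows appreciably. Apply the Markov property at that time. ∎

### 2.4. Local strategies

A *strategy* in an open set $U\subset\mathbb C$ consists of stopping times $\sigma_1\le\sigma_1'\le\sigma_2\le\sigma_2'\le\cdots$ and $\mathcal F_{\sigma_i'}$-measurable variables $X_i\ge0$. We require that almost surely only finitely many $\sigma_i$ are finite, and that on $\{\sigma_i<\infty\}$,
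$$\gamma[\sigma_i,\sigma_i']\subset U,\qquad\mathbb E[X_i\mid\mathcal F_{\sigma_i}]\le1.$$
The *payoff* $W=\prod_{\sigma_i<\infty}X_i$ has mean at most $1$. For a random variable $Y\ge0$, let $\|Y\|_U$ be the infimum of $\sum c_j$ over all almost sure bounds $Y\le\sum c_jW_j$, where $c_j\ge0$ and the $W_j$ are payoffs of strategies in $U$.

Then $\mathbb E[Y]\le\|Y\|_U$, and $\|\cdot\|_U$ is countably subadditive. Strategies in disjoint sets use disjoint time intervals, so they can be merged into one strategy. Hence
$$\|YY'\|_{U\cup U'}\le\|Y\|_U\|Y'\|_{U'}\qquad\text{if }U\cap U'=\emptyset.\tag{2.5}$$
Suppose that sets $U_i$ fall into $L$ classes, each consisting of disjoint sets, and that $Y_i\ge0$. The sum $\sum Y_i$ is at most $L$ times the largest sum over a class. Therefore
$$\big\|e^{\sum Y_i}\big\|_{\bigcup U_i}\le\sum_{\text{classes}}\ \prod_{i\in\text{class}}\big\|e^{LY_i}\big\|_{U_i}.\tag{2.6}$$

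## 3. The ordered Green's function

**Theorem 1.** *There is $C=C(\kappa)$ with the following property. Let $n\ge1$, $z_k\in\overline{\mathbb H}$, $y_k=\operatorname{Im}z_k$ and $0<r_k<R_k$. The probability that there are time intervals $[s_k,t_k]$, $1\le k\le n$, with disjoint interiors and*
$$|\gamma(s_k)-z_k|\ge R_k,\qquad|\gamma(t_k)-z_k|\le r_k,$$
*is at most $C^n\prod_kP_{y_k}(r_k)/P_{y_k}(R_k)$. In particular, with $z_0=0$,*
$$\hat G(z_1,\dots,z_n)\le C^n\prod_{k=1}^n\frac{y_k^{\beta+d-2}}{P_{y_k}(|z_k-z_{k-1}|)}\le C^n\prod_{k=1}^n|z_k-z_{k-1}|^{d-2}.$$

The second statement follows from the first by taking the intervals $[\tau_{k-1},\tau_k]$ and $R_k=|z_k-z_{k-1}|-r_{k-1}$, where $\tau_0=r_0=0$.

**Definition.** Let $Z$ be a finite set containing $0$ and symmetric about $\mathbb R$. A *cluster* is a nonempty proper subset $S$ with
$$q_S:=\frac{\operatorname{diam}S}{\operatorname{dist}(S,Z\setminus S)}\le\frac1{1000}.$$
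Its centre $c_S$ is $0$ if $0\in S$. Otherwise it is the real part of a point of $S$ if $S$ is symmetric, and a point of $S$ if not. Its annulus is
$$A_S=A\big(c_S,\ 2\operatorname{diam}S,\ \tfrac14\operatorname{dist}(S,Z\setminus S)\big).$$

Two clusters are nested or disjoint, so there are at most $2|Z|$ of them. Their annuli are disjoint. We ignore clusters in the lower half-plane except when covering the plane. Each remaining $A_S$ is of one of our three types, and we write $\chi_S$ for its arm exponent.

**Theorem 2.** *Let $Z=\{0,z_1,\bar z_1,\dots,z_n,\bar z_n\}$ and $\Delta_k=\operatorname{dist}(z_k,Z\setminus\{z_k\})$. With constants depending only on $\kappa$ and $n$,*
$$\hat G(z_1,\dots,z_n)\asymp\prod_{k=1}^n\Delta_k^{d-2}\ \max_\eta\prod_{S:\,|S|\ge2}q_S^{\,\chi_S(N(A_S,\eta))}.$$
*The maximum is over simple curves $\eta$ in $\mathbb H$ from $0$ to $\infty$ that visit $z_1,\dots,z_n$ in this order.*

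The maximum is over a finite list. Up to homeomorphism there are finitely many arrangements of the annuli and labelled points. By Dickson's lemma, each arrangement has finitely many coordinatewise minimal vectors $(N(A_S,\eta))_S$. The two examples in the introduction come from the exponents $\xi_4-2\xi_2$ and $\lambda_3$.

The upper bounds rest on the following proposition, proved in Section 4.

**Proposition 3.1.**

(a) *For every $L$ there is $C_L$ such that $\|e^{LN(A)}\|_A\le C_L$ for every annulus $A=A(x,r,2r)$.*

(b) *If $A=A(x,r,R)$ is an interior, boundary or origin annulus, then $\|\mathbf 1\{N(A)\ge m\}\|_A\le C_m(r/R)^{\chi_A(m)}$.*

Apply (a) and (2.5) to disjoint dyadic subannuli. This shows that for every $L$ there is $m_0$ with
$$\|\mathbf 1\{N(A)\ge m\}\|_A\le(r/R)^{Lm}\qquad(m\ge m_0,\ R\ge2r).\tag{3.1}$$

Let $j(A)$ be the number of inward crossings. Let $\theta_A=2-d$ for interior annuli and $\theta_A=\beta$ for the other types. Sum over the values of $j(A)$, using (b) and (2.1) for bounded values and (3.1) for the rest. This gives
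$$\big\|(R/r)^{\theta_Aj(A)}\big\|_A\le C\qquad(R\ge2r).\tag{3.2}$$

*Proof of Theorem 1 given Proposition 3.1.* Let $Z$ consist of $0$, the points $z_k$, $z_k+r_k$, $z_k+R_k$, and their conjugates. Put $\delta(x)=\operatorname{dist}(x,Z)$. Let $\mathcal K$ be the set of points of $\overline B(0,2\operatorname{diam}Z)$ that lie neither in $Z$ nor in any $A_S$.

We first cover $\mathcal K$ by $O(n)$ discs. Enumerate $Z$ so that each point is as far as possible from its predecessors. Call that distance $\ell(z)$, with $\ell=\infty$ for the first point. For each $s$, the points with $\ell\ge s$ are $s$-separated, and every point of $Z$ is within $s$ of one of them.

Let $M$ be a large absolute constant, let $x\in\mathcal K$, and write $\delta=\delta(x)$. We claim that some $z\in Z\cap B(x,M\delta/2)$ has $\delta/M\le\ell(z)\le M\delta$. Otherwise all of $S=Z\cap B(x,M\delta/3)$ lies within $\delta/M$ of a single point. Then either $S$ is a cluster and $x\in A_S$, or $S=Z$ and $|x|>2\operatorname{diam}Z$. Both are impossible, which proves the claim.

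Put $\rho(x)=\delta(x)/100$. Choose a maximal set of points $x_i\in\mathcal K$ with $|x_i-x_j|\ge\rho(x_i)\wedge\rho(x_j)$. The discs $B(x_i,\rho(x_i))$ cover $\mathcal K$. By the claim, each point of $Z$ accounts for boundedly many $x_i$, so there are at most $Cn$ of them.

The annuli $A_i=A(x_i,\rho(x_i),2\rho(x_i))$ fall into boundedly many classes of disjoint sets. They are also disjoint from the annuli $A_S'$ obtained by doubling the inner radius of $A_S$ and halving the outer one.

On the event in the theorem, shorten the $k$th arc so that it runs from radius $R_k$ to radius $r_k$ and stays between them. Cut it into segments as follows. From a point of $\mathcal K\cap B(x_i,\rho(x_i))$, run until the arc leaves $B(x_i,2\rho(x_i))$. From a point of $A_S$, run until it leaves $A_S$. Each complete segment of the first kind crosses some $A_i$, and no two segments of the second kind are consecutive. So the $n$ arcs have at most $2\sum_iN(A_i)+2n$ segments in total.

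Consider the decrease of $\log P_{y_k}(|\,\cdot-z_k|)$ along a segment. It is bounded, unless the segment lies in an $A_S$ with $z_k\in S$. In that case the endpoints of the arc are outside $A_S$, because $r_k$ and $R_k$ are distances from $z_k$ to points of $Z$. For the same reason $|S|\ge2$. The decrease is then still bounded unless the segment crosses $A_S$ inwards, in which case it is at most $\theta_{A_S}\log(1/q_S)$.

Let $\kern0pt Q_S=1/(32q_S)$ be the ratio of the radii of $A_S'$. On our event we have shown that
$$\prod_k\frac{P_{y_k}(R_k)}{P_{y_k}(r_k)}\le C^n\exp\Big(C\sum_iN(A_i)\Big)\prod_{|S|\ge2}Q_S^{\,\theta_{A_S}j(A_S')}.$$
By Proposition 3.1(a), (2.5), (2.6) and (3.2), the right side has expectation at most $C^n$, with a larger $C$. Markov's inequality finishes the proof. ∎

*Proof of the upper bound in Theorem 2 given Proposition 3.1.* Let the $r_k$ be small, and suppose $\tau_1<\dots<\tau_n<\infty$. By (S3), $\gamma$ is a locally uniform limit of simple curves. Take a close approximation on a long time interval and continue it radially to $\infty$. Then adjust it by a homeomorphism supported in the discs $B(z_k,2r_k)$.

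This produces a simple curve $\eta$ through $z_1,\dots,z_n$ in order, with $N(A_S,\eta)\le N(A_S')$ whenever $|S|\ge2$. So $(N(A_S'))_S$ dominates one of the finitely many minimal vectors. In addition, $\gamma$ crosses each $A(z_k,r_k,\Delta_k/8)$ twice. All these annuli are disjoint. Apply Proposition 3.1(b) and (2.5), and sum over the minimal vectors. ∎

## 4. Proof of the crossing estimates

### 4.1. A rough estimate

Write $N(x,r)=N(A(x,r,2r))$. The idea is that the curve is forced to move along narrow parts of the domain, and that it uses up area when it moves in wide parts.

**Lemma 4.1.** *There are $c,C>0$ such that $\|e^{cN(x,r)}\|_{B(x,3r)}\le C$ for all $x\in\mathbb C$ and $r>0$.*

*Proof.* By scaling take $r=1$, and write $N=N(x,1)$.

*Step 1: counting forced crossings.* Let $\varphi(z)=(|z-x|-1)_+\wedge1$. For a path $\omega$, let $v(\omega)$ be the truncated variation
$$v(\omega)=\sup\sum_j\Big(|\varphi(\omega(t_j))-\varphi(\omega(t_{j-1}))|-\tfrac12\Big),$$
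over finite increasing sequences of times, the empty sum being allowed. If the values at two consecutive times differ by at most $1/4$, deleting the second time does not decrease the sum. This gives the following rule.

$(*)$ Suppose a subpath is replaced by one on which $\varphi$ oscillates by at most $1/4$. Suppose each value of $\varphi$ on the new subpath is within $\varepsilon$ of a value on the old one. Then $v$ increases by at most $2\varepsilon$.

Let $J_t$ be the infimum of $v$ over paths consisting of $\gamma[0,t]$ followed by a path from the tip to $\infty$ in $H_t$. Then $J_0\le1$, and $J_t\ge N/2$ for large $t$.

If $\varphi$ oscillates by $\varepsilon<1/4$ on $\gamma[s,t]$, then $J_t\le J_s+2\varepsilon$. To see this, take a continuation at time $s$. Join the new tip to the last point where this continuation meets $\gamma[s,t]$, by following the part of $\partial H_t$ formed by $\gamma[s,t]$. Then apply $(*)$.

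*Step 2: moves.* Let $\delta=1/100$, and let $0<\mu\ll\eta\ll\delta$ be chosen later. A *move* begins at the first time $s$, after the end of the previous move, at which $\gamma(s)\in\overline B(x,2)$. Put
$$f=Z_s^{-1},\qquad\upsilon(z)=\operatorname{Im}z\,|f'(z)|.$$
Let $\tilde\gamma$ be the image of the future curve under $Z_s$, which is an SLE in $\mathbb H$.

Let $y$ be the least number with $|f(iy)-f(0)|=\delta$ or $\upsilon(iy)=\mu$. Call the move *wide* if $\upsilon(iy)=\mu$, and *narrow* otherwise. It ends when $|\tilde\gamma|$ reaches $y$ or $\gamma$ reaches distance $3\delta$ from $\gamma(s)$. Call it *regular* if every point $z\ne0$ of $\tilde\gamma$, up to the time $|\tilde\gamma|$ reaches $y$, satisfies
$$\int_{\operatorname{Im}z}^{|z|}|f'(\operatorname{Re}z+it)|\,dt\le\eta.\tag{4.1}$$
In that case $|f(z)-f(i|z|)|\le\eta+C\mu\le2\eta$, so the move ends at radius $y$.

We claim that, for fixed $\eta$, the conditional probability that a move is irregular is at most some $\varepsilon(\mu)$ tending to $0$ with $\mu$. Suppose (4.1) fails at $z$. Put $z_j=\operatorname{Re}z+i2^{-j}|z|$ for those $j\ge0$ with $2^{-j}|z|\ge\operatorname{Im}z$. By distortion, there is a first $j$ with
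$$\upsilon(z_j)\ge c\eta/(j+1)^2.$$
Since $\upsilon(z_j)\le C^{j+1}\mu$, we have $j\ge j_0(\mu)$, where $j_0(\mu)\to\infty$.

Since $j$ is the first such index, the Whitney square containing $z_j$ is mapped by $f$ into $B(\gamma(s),C)$. Its image has area at least $c\eta^2/(j+1)^4$. For each $j$ there are therefore at most $C(j+1)^4/\eta^2$ possible squares.

The point $z$ lies within $C$ side lengths of the square, and the square is about $2^j$ side lengths from $0$. By (S2), $\tilde\gamma$ comes this close with probability at most $C2^{-\beta j}$. Summing over $j\ge j_0(\mu)$ proves the claim.

*Step 3: the effect of a move.* By Step 1, a move increases $J$ by at most $1$, and $J$ does not increase between moves.

A regular narrow move increases $J$ by at most $C\eta$. Indeed, by [Po, Corollary 4.18], for each $t$ there are hyperbolic rays from $it$ to $[t,2t]$ and to $[-2t,-t]$ whose images under $f$ have length at most $C\upsilon(it)$. Together they form a crosscut $T_t\subset\{t\le|z|\le2t\}$ separating $0$ from $\infty$.

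Any continuation $\pi$ at time $s$ crosses every $f(T_t)$. So it passes within $C\mu$ of each point of $f(i[0,y])$ before it reaches $f(T_{4y})$. After the move, we form a new continuation in the coordinates $Z_s$. Go vertically from the new tip to height $y$, then along a path of bounded hyperbolic length outside $B(0,y)$ to $4iy$. Then follow $T_{4y}$ to the last point of $\pi$ on it, and continue along $\pi$. The images under $f$ of the move and of this link lie within $C\eta$ of $f(i[0,y])$, so $(*)$ applies.

Call a wide move *fresh* if it is regular and $\tilde\gamma$ hits $B(iy/2,y/100)$ before reaching radius $y$. By scale invariance, for small $\mu$ this has conditional probability at least some $c_0>0$ independent of $\mu$. A fresh move visits a point of $B(x,3)$ at distance at least $c\mu$ from the earlier curve. So there are at most $C\mu^{-2}$ fresh moves.

Every move has diameter at least $c\mu$ with conditional probability bounded below. By (S1), there are therefore finitely many moves.

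*Step 4: a strategy.* Let $n_1,n_2,n_3$ count the regular narrow, irregular narrow and wide moves. Step 3 gives
$$N/2\le1+C\eta n_1+n_2+n_3.$$
Given $M$, choose $\eta$ so that $n_2+n_3\ge N/4-1$ whenever $n_1\le MN$.

For a narrow move let $X=(1+\mathbf 1\{\text{irregular}\})/(1+\varepsilon(\mu))$. For a wide move let $X=1/2$ if it is fresh and $X=1+c_0/2$ if not. This is a strategy in $B(x,3)$. Its payoff is at least
$$C(\mu)^{-1}\exp\{c_1(n_2+n_3)-\varepsilon(\mu)n_1\},$$
with $c_1>0$ independent of $\mu$. Taking $\mu$ small in terms of $M$ gives
$$\|e^{cN}\mathbf 1\{n_1\le MN\}\|_{B(x,3)}\le C(M).\tag{4.2}$$

*Step 5: removing the condition.* Cover $\overline B(x,2r)$ by a fixed number $M_0$ of discs of radius $r/1000$ centred in it. Call the pairs $(x',r/1000)$ the *children* of $(x,r)$. A regular narrow move has displacement at least $\delta/2$, so it contains a crossing counted by some child.

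Call $(x,r)$ *typical* if $N(x',r/1000)\le\Lambda N(x,r)$ for all its children. Then $n_1\le M_0\Lambda N$, so (4.2) with $M=M_0\Lambda$ applies to typical pairs.

If $N\ge1$ and the pair is not typical, pass to a child with more than $\Lambda$ times as many crossings, and repeat. Take $\Lambda$ large in terms of the Hölder exponent in (S1). The procedure then stops almost surely, at a typical descendant $(x',r')$ of some generation $k$ with $N(x',r')\ge\Lambda^kN$. Hence
$$e^{cN/2}\le1+\sum_{k\ge0}e^{-c\Lambda^k/2}\sum_{(x',r')\text{ of generation }k}e^{cN(x',r')}\mathbf 1\{(x',r')\text{ typical}\}.$$
All the discs $B(x',3r')$ lie in $B(x,3)$, and $\sum_kM_0^ke^{-c\Lambda^k/2}<\infty$. Subadditivity completes the proof. ∎

*Proof of Proposition 3.1(a).* We use the familiar device of passing to a finer scale. Take $k$ equally spaced concentric circles inside $A(x,r,2r)$. On each, take a maximal $r'$-separated set of points $x'$, where $r'=r/(100k)$. Then
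$$kN(x,r)\le\sum_{x'}N(x',r').$$
The discs $B(x',3r')$ lie in $A(x,r,2r)$ and fall into $20$ classes of disjoint discs. By Lemma 4.1 and (2.6), $\|e^{ckN(x,r)/20}\|_{A(x,r,2r)}$ is bounded in terms of $k$ alone. Since $k$ is arbitrary, this proves (a). ∎

### 4.2. A topological lemma

Fix $m$ and an annulus $A$ of one of the three types. Put $K=3m+2$, and fix $B_1,\dots,B_K\ge1$. Starting from each boundary circle of $A$, mark off $K$ consecutive rings whose radii have ratios $e^{B_1},\dots,e^{B_K}$. We assume that the remaining central ring has a large ratio of radii. In order of decreasing radius, the marked circles inside $A$ are
$$O_K,\dots,O_1,I_1,\dots,I_K.$$

Call the curve *clean* if $A$ and each of the $2K+1$ rings are crossed exactly $m$ times. A clean curve makes $m$ *passes* across $A$. Within a pass it never returns to a circle after reaching the next one, and between passes it touches no marked circle. Let $t_i$ be the time at which pass $i$ first reaches the last marked circle in its direction of travel, and let $t_0=0$.

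**Definition.** A *channel of depth $k$* in $H_t$ is a family of crosscuts of $H_t$, one on each of $O_k,\dots,O_1,I_1,\dots,I_k$, with two properties. Each crosscut separates those before it from those after it. The part of $H_t$ between the two extreme crosscuts, called the *body*, lies in $A$. A pass *uses* the channel if it runs through the body from one extreme crosscut to the other.

**Lemma 4.2.** *For a clean curve there are collections $\mathcal L_i$ of channels of depth $K-i$ in $H_{t_i}$, determined by $\gamma[0,t_i]$ and with disjoint bodies, such that the following hold.*

1. *Each later pass uses exactly one member of $\mathcal L_i$, and touches at most the extreme crosscuts of the others.*
2. *For boundary and origin annuli, $\mathcal L_0$ is the single channel of semicircles. For interior annuli the construction begins with $\mathcal L_1$, which has at most one member.*
3. *To obtain $\mathcal L_{i+1}$, drop all extreme crosscuts, replace the channel $Q$ used by pass $i+1$ by a left and a right subchannel $Q^\mp$, and discard any family that is not a channel of $H_{t_{i+1}}$.*

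*Proof.* A clean pass that touches a non-extreme crosscut must use that channel, because it cannot turn back. For the same reason it cannot use two channels with disjoint bodies. So for (1) it suffices to show that each later pass uses some member.

For an interior annulus, lift the crossing of the first pass from $O_K$ to $I_K$ to the universal cover. On each circle of index less than $K$, choose an arc joining this lift to its next translate and otherwise disjoint from both. A later pass lifts to a path between the two, so it crosses all these arcs. If such a pass exists, the arcs lie in $H_{t_1}$, and since it is clean they are in the correct order. They form the member of $\mathcal L_1$.

For the induction, the body of $Q$ is a conformal rectangle, which pass $i+1$ crosses by a subarc $\omega$. By cleanliness, the pass meets the non-extreme crosscuts of $Q$ only along $\omega$. For each such crosscut, take the subarc from its right endpoint to its first point on $\omega$. These subarcs form $Q^+$, and $Q^-$ is defined from the left.

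A later pass through $Q$ runs on one side of $\omega$, say the right. Then $\omega$ does not touch the right side of the rectangle, $Q^+$ is a channel of $H_{t_{i+1}}$, and the later pass crosses all its crosscuts. ∎

### 4.3. Main SLE estimate

**Lemma 4.3.** *If $A=A(x,r,R)$, then $\|\mathbf 1\{\gamma\text{ is clean}\}\|_A\le C(r/R)^{\chi_A(m)}$, where $C$ depends on $m$ and the $B_j$.*

*Proof.* Label the channels by words in $\pm$. The *pattern* of a clean curve records the label used by each pass. There are boundedly many patterns, so we fix one. It determines, for each $Q\in\mathcal L_i$, the number $m(Q)$ of later passes that use $Q$.

Let $\mathcal E_i(Q)$ be $\mathcal E$ evaluated in $H_{t_i}$ on the crosscuts of $Q$ on $O_{2i+1}$ and $I_{2i+1}$. Put
$$V_i=\prod_{Q\in\mathcal L_i,\ m(Q)\ge1}\mathcal E_i(Q)^{\lambda_{m(Q)}}.$$
For an interior annulus put $V_0=(r/R)^{\xi_m}$. In all cases $V_0\asymp(r/R)^{\chi_A(m)}$ and $V_m=1$.

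For each pass we choose a stopping time $\sigma$ during it and prove
$$\mathbb E[V_{i+1}\mid\mathcal F_\sigma]\le CV_i.\tag{4.3}$$
Here $V_{i+1}$ is set to zero, and the strategy is abandoned, once the curve violates a property deduced from cleanliness and the pattern. From $\sigma$ until $t_{i+1}$ or the first violation, the curve stays in $A$. So the variables $V_{i+1}/(CV_i)$ form a strategy in $A$. On the given pattern its payoff is $1/(C^mV_0)$, which proves the lemma.

*A pass through a channel.* Suppose the pass goes inwards through $Q$; the outward case is the same. For the other channels, $\mathcal E_{i+1}\le\mathcal E_i$.

Write $m(Q)=p+q+1$, where $p=m(Q^+)$ and $q=m(Q^-)$. Let $\alpha$ and $\zeta$ be the crosscuts of $Q$ on $O_{2i+1}$ and $I_{2i+1}$. Let $\sigma$ be the time at which the pass first hits $\alpha$.

When $p\ge1$, let $\eta_+$ and $\eta_+'$ be the crosscuts of $Q^+$ on $O_{2i+3}$ and $O_{2i+2}$. Define $\eta_-,\eta_-'$ likewise when $q\ge1$. These crosscuts are known at time $\sigma$, and the rest of the pass does not touch them. The order of their endpoints along the sides of $Q$ shows that $\eta_\pm'$ separates $\eta_\pm$ from the tip and from $\zeta$.

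The later curve changes sides of $\eta_+$ exactly in the $p$ passes that use $Q^+$. So the target is behind $\eta_+$ if and only if $p$ is odd, and similarly for $\eta_-$ and $q$. If both are even, the target is beyond $\zeta$. They cannot both be odd, so by symmetry we take $q$ even.

Map $H_\sigma$ onto $\mathbb H$, sending the tip to $0$ and a boundary point beyond $\zeta$ to $\infty$. Choose that point to be the target if $p$ is even. In these coordinates let $\Delta=\operatorname{diam}\alpha$ and $N=\operatorname{dist}(0,\zeta)$. By (2.2),
$$1\wedge(\Delta/N)\le C\mathcal E_i(Q).$$
Since $\mathcal E\le1$, (4.3) is immediate unless $\Delta/N$ is small.

Choose real points $x_\pm$ behind $\eta_\pm$, with $x_+$ the target if $p$ is odd. On a side with index zero, take $x_\pm=\pm\Delta$. Then $|x_\pm|\le\Delta$. Let $\tau$ be the time at which $D_t=cN$, with $c$ so small that the hull at that time has radius at most $N/100$. This time precedes the hitting of $\zeta$.

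The extremal distance between $\eta_\pm$ and $\eta'_\pm$ is at least $1/(2\pi)$. So (2.3), applied after reflection to the region behind $\eta_\pm'$, gives
$$\operatorname{diam}g_\tau(\eta_\pm)\le Cg_\tau'(x_\pm)\Delta.$$
These images are at distance at least $N/2$ from $g_\tau(\zeta)$. By (2.2) and monotonicity of extremal distance,
$$\mathcal E_{i+1}(Q^\pm)\le Cg_\tau'(x_\pm)\,\Delta/N.$$
Lemma 2.1 now gives
$$\mathbb E\big[\mathcal E_{i+1}(Q^+)^{\lambda_p}\,\mathcal E_{i+1}(Q^-)^{\lambda_q}\mid\mathcal F_\sigma\big]\le C(\Delta/N)^{\lambda_{p+q+1}}\le C\mathcal E_i(Q)^{\lambda_{m(Q)}},$$
which proves (4.3).

*The first pass across an interior annulus.* Let $\sigma$ be the hitting time of $O_1$. Let $\tau$ be the time at which $\Upsilon_t(x)$ equals $100$ times the radius of $I_1$. Let $\psi_t$ map $H_t$ onto the unit disc with $x\mapsto0$ and $\infty\mapsto1$. With $Y_t=\operatorname{Im}Z_t(x)$,
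$$|(\psi_\tau\circ\psi_\sigma^{-1})'(1)|=Y_\tau/Y_\sigma.$$

Let $Q$ be the member of $\mathcal L_1$. Since $m-1$ is odd, its crosscuts on $O_2$ and $O_3$ separate $x$ from $\infty$, and the pass does not touch them after $\sigma$. As before, (2.3) shows that the $\psi_\tau$-image of the crosscut on $O_3$ has diameter at most $CY_\tau/Y_\sigma$. The $\psi_\tau$-image of $I_1$ lies in $B(0,1/2)$. Therefore $\mathcal E_1(Q)\le CY_\tau/Y_\sigma$, and (4.3) follows from Lemma 2.2. ∎

### 4.4. Combinatorial estimate

*Proof of Proposition 3.1(b).* Fix the type of annulus, with arm exponent $\chi$. Let $f_m(T)\le1$ be the supremum of $\|\mathbf 1\{N(A)\ge m\}\|_A$ over annuli of this type with $\log(R/r)=T$.

Fix $m_*$ and put $\theta_m=\chi(m)\wedge(\chi(m_*)+m)$, which is strictly increasing in $m$. We prove that
$$f_m(T)\le C_me^{-\theta_mT}$$
by downward induction on $m$. The case $m=m_*$ is the proposition. For large $m$ the bound follows from (3.1), which uses only part (a).

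Assume the bound for $m+2$, and put $F(T)=\sup_{T'\le T}e^{\theta_mT'}f_m(T')<\infty$. A curve with at least $m$ crossings is either clean or crosses some ring at least $m+2$ times.

If that ring is the central one, the cost is at most $f_{m+2}(T-2\sum B_j)$. If it is the $j$th ring from one end, the part of $A$ beyond it is still crossed $m$ times. By (2.5) the cost is then at most
$$f_{m+2}(B_j)\,f_m(T-B_1-\dots-B_j)\le C_{m+2}\,e^{-(\theta_{m+2}-\theta_m)B_j}\,e^{\theta_m(B_1+\dots+B_{j-1})}\,F(T)e^{-\theta_mT}.$$
Choose $B_1,B_2,\dots$ successively so large that this is at most $F(T)e^{-\theta_mT}/(4K)$. Adding the clean case from Lemma 4.3, and treating bounded $T$ trivially, we get $F(T)\le C+F(T)/2$. So $F$ is bounded. ∎

## 5. Proof of the lower bound

We make the curve follow an optimal $\eta$, using the measures of Section 2.3 to carry it across the long annuli.

### 5.1. The model curve

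Suppose the lower bound in Theorem 2 fails for some $n$. Then there is a sequence of configurations and radii, with $r_k/\Delta_k\to0$, along which the ratio of $\mathbb P\{\tau_1<\dots<\tau_n<\infty\}$ to the claimed bound times $\prod r_k^{2-d}$ tends to zero. We pass to subsequences freely. Constants may depend on the sequence, but not on the position in it.

From now on we regard the cluster $\{z_k\}$ as having diameter $r_k$. We may assume that the arrangement of clusters is constant, that one vector $(m_S)$ always attains the maximum, and that every $q_S$ converges. Put $m_S=2$ for $S=\{z_k\}$. Call $S$ *degenerate* if $q_S\to0$. It suffices to show that
$$\mathbb P\{\tau_1<\dots<\tau_n<\infty\}\ge c\prod_{S\text{ degenerate},\ S\ne\{0\}}q_S^{\chi_S(m_S)}.\tag{5.1}$$

For large $R$, the *neck* of a degenerate cluster is
$$A\big(c_S,\ R\operatorname{diam}S,\ R^{-1}\operatorname{dist}(S,Z\setminus S)\big).$$
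Let $K(R)$ be what remains of $\overline{\mathbb H}\cap\overline B(0,R\operatorname{diam}Z)$ when the origin and the necks are removed. Each component belongs to a degenerate cluster or to $Z$, and we measure lengths in it in units of the diameter of that set. We may assume that the rescaled components converge.

Straighten an optimal curve and cut it along the necks. This gives disjoint smooth arcs $\alpha_1,\dots,\alpha_l$, which converge after rescaling and are radial outside $K(R_*)$ for a fixed $R_*$. The arc $\alpha_1$ starts at $0$, $\alpha_l$ tends to $\infty$, and the arc in the component of $\{z_k\}$ passes through $z_k$. Each $\alpha_i$ is joined to $\alpha_{i+1}$ by a *strand* $e_i$ through a neck. The neck of $S$ contains $m_S$ strands, in the same cyclic order at both ends.

The *anchors* of $e_i$ are the points where $\alpha_i$ leaves and $\alpha_{i+1}$ enters $K(R_*)$. Fix disjoint thin tubes around the arcs. On each arc fix a *midpoint* in the interior of $K(R_*)$, and a small disc about it that lies in the tube and contains no anchor.

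Fix $R_1>\dots>R_l>R_*$ with large successive ratios. At step $i$, the *margins* of a neck are the two parts of $K(R_i)\setminus K(R_{i+1})$ at its ends.

**Definition.** The curve at time $t$ is in an *$\varepsilon$-good state $i$* if the following hold.

(a) It has run in order through the tubes of $\alpha_1,\dots,\alpha_{i-1}$ and along $\alpha_i$ to its midpoint. Within $K(R_i)$ it has stayed in these parts of the tubes.

(b) The remaining arcs, within $K(R_i)$, lie in $H_t$. The anchors of each $e_j$, $j\ge i$, can be joined in $H_t$ by a path that follows the arcs in $K(R_i)$ and otherwise stays in the neck of $e_j$.

(c) There is a conformal map of $H_t$ onto $\mathbb H$, sending the tip to $0$, under which the preimage of the unit half-disc lies in the disc about the midpoint of $\alpha_i$. This preimage contains a point $w$ of $\alpha_i$ whose image has imaginary part at least $\varepsilon$. Beyond $w$, and within $K(R_i)$, the arc stays at distance at least $\varepsilon$ from the curve.

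In each neck, the strands already run divide the remaining ones into *groups*. Let $\rho$ be the hyperbolic distance in $H_t$ between the anchors of a strand $e$, and put $\mathcal E(e)=e^{-\rho}$. In half-plane coordinates, with anchors $u$ and $u'$,
$$\mathcal E(e)\asymp\frac{\operatorname{Im}u\,\operatorname{Im}u'}{|u-\overline{u'}|^2}.\tag{5.2}$$

Define $V_i\le1$ as a product of the following factors. An interior neck not yet crossed contributes $q_S^{\xi_{m_S}}$. In every other neck, each group of $m$ strands contributes $(\min_e\mathcal E(e))^{\lambda_m}$, the minimum being over the group.

### 5.2. The induction step

We use one device repeatedly. Consider half-plane coordinates with the tip at $0$, and a simple route from $0$ to the midpoint of an arc. Suppose the route converges along the sequence and has a fixed neighbourhood containing neither the target nor an anchor of a later strand.

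By (S3) and (S4), the curve follows the route as closely as we wish with probability bounded below. Condition (c) then holds at the midpoint, since it holds for the route and is stable under small uniform perturbations. By (2.3) and (5.2), each remaining $\mathcal E(e)$ changes by a bounded factor. We call this *steering*.

Steering along $\alpha_1$ gives a good state $1$ with probability bounded below. In that state $V_1$ is comparable to the product in (5.1).

**Lemma 5.1.** *For each $i<l$ and $\varepsilon>0$ there is $\varepsilon'>0$ such that the following holds far enough along the sequence. From every $\varepsilon$-good state $i$ there is an event $E$ on which the curve reaches an $\varepsilon'$-good state $i+1$ at a stopping time, and $\mathbb E[V_{i+1};E]\ge\varepsilon'V_i$.*

*Proof.* It suffices to consider an arbitrary sequence of $\varepsilon$-good states and find $\varepsilon'$ along a subsequence. By normality, we may assume that the uniformizing maps, normalized at a point of the component under consideration, converge locally uniformly. The same reduction applies at the intermediate stopping time $\tau$ below.

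*Case 1: the neck of $e_i$ is not of interior type, or has already been crossed.* Let the group of $e_i$ have $m=p+q+1$ strands, with $p$ to the right of $e_i$ and $q$ to the left. By (a) and (b), these strands share a channel through the neck, bounded by earlier parts of the curve or by $\mathbb R$. In each margin this channel is a sector, up to the width of the tubes.

Map $H_t$ onto $\mathbb H$, sending the tip to $0$, the point $w$ to the unit circle, and a boundary point beyond the channel to $\infty$. The margins are long. So by (2.2) there are $M\asymp1$ and $N\to\infty$ such that
$$\{M/2\le|z|\le2M\}\quad\text{and}\quad\{N/2\le|z|\le2N\}$$
are images of parts of the near and far margin.

The near anchors of the group are at bounded hyperbolic distance from $w$. The far anchors are at bounded hyperbolic distance from $iN$, because both sides of the far sector have harmonic measure bounded below from its central ray. Hence $\mathcal E(e)\asymp1/N$ throughout the group.

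Take a simple route from $0$ to the image of $w$, and then along the image of $\alpha_i$ until it reaches $|z|=M$. Let $O$ be the union of $\{|z|>M\}$ and a thin neighbourhood of this route. By (c), the preimage of $O\cap\{|z|<2N\}$ meets $K(R_{i+1})$ only in the tube of $\alpha_i$. Let $F_+$ and $F_-$ be the right and left components of the complement of $O$.

By (b), the two anchors of any remaining strand outside the group lie together in one of $F_+$, $F_-$ and $\{|z|>2N\}$. The near anchors of the $p$ right strands lie in $F_+$, and those of the $q$ left strands lie in $F_-$. The remainder of the model curve passes between these three regions only along strands of the group.

Consequently the target is in $F_+$ if $p$ is odd, in $F_-$ if $q$ is odd, and beyond the channel otherwise. In the last case we take it as $\infty$. By symmetry assume that $q$ is even. Choose real points $x_\pm$ in the interiors of $F_\pm$, with $x_+$ the target if $p$ is odd; the neighbourhood of the route can be taken thin enough for this.

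Let $\tau$ be the time at which $D_t=cN$, for a small constant $c$. Let $E_0$ be the event that the curve stays in a slightly smaller set than $O$ until $\tau$, and that $\Theta_\tau\in[\eta,1-\eta]$. By Lemma 2.3 and (2.4), $\mathbb P^*(E_0)$ is bounded below if $\eta$ is small.

On $E_0$, (2.3) applies to $g_\tau$ on $F_+$ if $p\ge1$, on $F_-$ if $q\ge1$, and on $\{|z|>N/2\}$. A side with index zero contains no remaining anchor. By (5.2), strands outside the group keep their $\mathcal E(e)$ up to a constant. The strands on the right and left have
$$\mathcal E(e)\ge c\,g_\tau'(x_\pm)/N.$$

Now use the coordinates $Z_\tau/N$. The sets $F_\pm$, if not swallowed, shrink to points at distance at least $c\eta$ from $0$. Steer along a straight segment to a point of $\alpha_{i+1}$ in the far margin, and then along $\alpha_{i+1}$ to its midpoint. The route is kept simple by leaving the segment at its last intersection with $\alpha_{i+1}$, in the order of that arc.

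Conditions (a) and (c) now hold with $i+1$ in place of $i$. So does (b): on each side containing remaining strands the new curve has not touched the wall of the channel, and the strands have the same order at both ends. On the resulting event $E$,
$$V_{i+1}/V_i\ge cN^{\lambda_m-\lambda_p-\lambda_q}\,g_\tau'(x_+)^{\lambda_p}g_\tau'(x_-)^{\lambda_q}.$$
By the identity in Lemma 2.1, $\mathbb E[V_{i+1};E]\ge cV_i\,\mathbb P^*(E_0)$.

*Case 2: $e_i$ is the first strand through an interior neck.* Let $S$ be its cluster and $m=m_S$. The whole disc bounded by the near margin lies in $H_t$. Use half-plane coordinates with the tip at $0$ and the target at $\infty$.

Let $O$ be the union of a thin neighbourhood of the route along $\alpha_i$ and the image of a disc about $c_S$ whose boundary lies in the near margin. Its complement $F$ is connected. It contains the target and all remaining anchors outside that disc.

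Let $\tau$ be the time at which $\Upsilon(c_S)=100R_i\operatorname{diam}S$. Let $E_0$ be the event that the curve stays in a slightly smaller set than $O$ until $\tau$, and that $\theta_\tau\in[\eta,\pi-\eta]$. Under the measure of Lemma 2.2, $\mathbb P^*(E_0)$ is again bounded below.

Pass to disc coordinates centred at $c_S$, and let $Y$ be the ratio $Y_\tau/Y_0$ of Lemma 2.2. By (2.3), the new uniformizing map scales $F$ by a factor comparable to $Y$, and $Y\to0$ by the Beurling estimate. So pairs of anchors in $F$ keep their $\mathcal E(e)$ up to a constant. The other $m-1$ strands of this neck have $\mathcal E(e)\ge cY$, because their inner anchors are at bounded hyperbolic distance from $c_S$. All necks further inside are interior necks not yet crossed.

The image of $F$ shrinks to the target, which is at distance at least $c\eta$ from the tip. Steer along the radius to the inner margin, through that margin to $\alpha_{i+1}$, and on to its midpoint. The curve has not disconnected the inner end of the neck from $F$, so the new state is good. Finally,
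$$V_{i+1}/V_i\ge c\,q_S^{-\xi_m}Y^{\lambda_{m-1}},$$
and the identity in Lemma 2.2 gives $\mathbb E[V_{i+1};E]\ge cV_i\,\mathbb P^*(E_0)$. ∎

In a good state $l$ we have $V_l=1$. By (a), the curve has then entered the discs $B(z_k,r_k)$ for the first time in the prescribed order. Iterating Lemma 5.1 gives (5.1), which contradicts the choice of the sequence. This completes the proof of Theorem 2. ∎

## References

[AK] T. Alberts and M. Kozdron. Intersection probabilities for a chordal SLE path and a semicircle. *Electron. Commun. Probab.* 13 (2008).

[Be] V. Beffara. The dimension of the SLE curves. *Ann. Probab.* 36 (2008).

[GNQ] Y. Gao, P. Nolin and W. Qian. Up-to-constants estimates on four-arm events for simple conformal loop ensemble. arXiv:2504.06202.

[KS] A. Kemppainen and S. Smirnov. Random curves, scaling limits and Loewner evolutions. *Ann. Probab.* 45 (2017).

[LR1] G. Lawler and M. Rezaei. Minkowski content and natural parameterization for the Schramm–Loewner evolution. *Ann. Probab.* 43 (2015).

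[LR2] G. Lawler and M. Rezaei. Up-to-constants bounds on the two-point Green's function for SLE curves. arXiv:1503.06689.

[LW] G. Lawler and B. Werness. Multi-point Green's functions for SLE and an estimate of Beffara. *Ann. Probab.* 41 (2013).

[MS1] J. Miller and S. Sheffield. Imaginary geometry I. *Probab. Theory Related Fields* 164 (2016).

[MS4] J. Miller and S. Sheffield. Imaginary geometry IV. *Probab. Theory Related Fields* 169 (2017).

[NS] A. Nowak and P. Sjögren. Sharp estimates of the Jacobi heat kernel. *Studia Math.* 218 (2013).

[OAI] OpenAI. An explicit exact Hausdorff gauge for SLE. Preprint (2026).

[Po] Ch. Pommerenke. *Boundary Behaviour of Conformal Maps.* Springer (1992).

[RS] S. Rohde and O. Schramm. Basic properties of SLE. *Ann. of Math.* 161 (2005).

[RZ1] M. Rezaei and D. Zhan. Higher moments of the natural parameterization for SLE curves. arXiv:1412.3700.

[RZ2] M. Rezaei and D. Zhan. Green's functions for chordal SLE curves. arXiv:1607.03840.

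[Sc] O. Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. *Israel J. Math.* 118 (2000).

[SW] O. Schramm and D. Wilson. SLE coordinate changes. *New York J. Math.* 11 (2005).

[TY] H. Tran and Y. Yuan. A support theorem for SLE curves. *Electron. J. Probab.* 25 (2020).

[VL] F. Johansson Viklund and G. Lawler. Optimal Hölder exponent for the SLE path. *Duke Math. J.* 159 (2011).

[Wu] H. Wu. Alternating arm exponents for the critical planar Ising model. arXiv:1605.00985.

[WZ] H. Wu and D. Zhan. Boundary arm exponents for SLE. arXiv:1606.05998.

[Zh] D. Zhan. Exponential integrability of SLE Minkowski content. arXiv:2611.34878.
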